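\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{p_{\min}}
\newcommand{\tF}{\widetilde F}

\title{Counterexamples to Finite-Letter Optimality of the Zhang--Berger Region
under Hamming Distortion and for Binary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two families of counterexamples to the optimality of the Zhang--Berger
region for two descriptions. Both persist when the region is applied to blocks
of any fixed length $k$. The first family uses Hamming distortion at all three
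decoders. It contains every memoryless source that has two letters more likely
than its least likely letter, and hence almost every source with at least three
letters. For each such source, no $k$-letter Zhang--Berger region equals the
rate-distortion region. The proof shows that tightness forces a weak form of
Markovity on every optimizer, and then finds a nonrectangular optimizer that
violates it. The second family covers every nonconstant source, including a fair
coin. For each $k$, we construct distortion measures with reconstruction
alphabets of sizes $3$, $3$ and $9$ for which the $k$-letter region is not
tight. All proofs are analytic.
\end{abstract}

\section{Introduction}

Consider the two-description problem~\cite{egc}, in which an encoder maps a
memoryless source $X\sim p$ on a finite alphabet $\cX$ to two messages of rates
$R_1$ and $R_2$. Side decoder $j\in\{1,2\}$ receives message $j$ and must meet
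an average distortion $D_j$ under a measure $d_j$. The central decoder receives
both messages and must meet $D_0$ under $d_0$. We assume $p(x)>0$ for all $x$,
and write $\cR$ for the closure of the set of achievable tuples
$(R_1,R_2,D_0,D_1,D_2)$. Zhang and Berger~\cite{zb} proved that a tuple belongs
to $\cR$ if
\begin{equation}
\begin{gathered}
R_1\ge I(X;W,U),\qquad R_2\ge I(X;W,V),\\
R_1+R_2\ge 2I(X;W)+I(X;U,V,Z|W)+I(U;V|W),\\
D_1\ge\E d_1(X,U),\qquad D_2\ge\E d_2(X,V),\qquad D_0\ge\E d_0(X,Z)
\end{gathered}
\label{eq:zb}
\end{equation}
for some auxiliary $W$ and reconstructions $U,V,Z$. This form of the region is
from~\cite{vkg}, and it equals the original one by~\cite{wczcp}. Let $\cR_k$ be
the region obtained by applying \eqref{eq:zb} to blocks of $k$ source letters,
with additive distortions, and dividing by $k$. Then $\cR_k\subseteq\cR$.
Carath\'eodory's theorem bounds the alphabet of $W$, so $\cR_k$ is closed.

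The sum-rate bound in \eqref{eq:zb} can be rewritten as
\begin{equation}
I(X;W,U)+I(X;W,V)+I(U;V|X,W)+I(X;Z|U,V,W).
\label{eq:defect}
\end{equation}
It is therefore the least sum rate that the given law allows. Its third term is
the price of violating the Markov chain $U-X-V$ conditionally on $W$.

The region $\cR_1$ is tight for the quadratic Gaussian problem~\cite{ozarow},
when there is no excess sum rate~\cite{ahlswede}, and when one side decoder
recovers a function of the source losslessly~\cite{fuyeung}. Structured codes
improve on unstructured ones for three or more descriptions~\cite{shirani}. For
two descriptions, the closest earlier work is the recent
paper~\cite{tightness}. It gives a computer-assisted proof that $\cR_1\ne\cR$
for a ternary source with particular integer-valued side distortion matrices,
through a two-letter gain of about $10^{-6}$ nats. To our knowledge, three
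questions have remained open. Is the region tight under Hamming distortion, the
measure for which it was introduced? Is it tight for all binary sources? Does
some fixed block length repair it?

We answer all three in the negative. Theorem~\ref{thm:hamming} shows that under
Hamming distortion, $\cR_k\ne\cR$ for every $k$ and for almost every source with
at least three letters; $p=(2/5,2/5,1/5)$ is an example.
Theorem~\ref{thm:binary} shows that for every nonconstant source and every $k$,
some distortion measures give $\cR_k\ne\cR$.

Our starting point comes from the broadcast channel. Gohari, Liu and
Nair~\cite{gln} conjectured that the dual functional of Marton's inner bound
always has a Markov optimizer. Liu and Huang~\cite{liuhuang} refuted this by
showing that a deterministic map with a nonrectangular fiber, that is, a fiber
that is not a product set, can beat the whole Markov class. Such optimizers then
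led to the suboptimality of Marton's bound~\cite{hll}. We carry this idea over
to source coding and identify a specific failure of Markovity that always
produces a multi-letter gain. The second-order perturbation that we use
follows~\cite{ga}, and testing a product of optimizers by its Hessian is the
local tensorization test of Nair~\cite{nair}. In the second counterexample we
compare a global bound with an explicit law on a longer block, as is done
in~\cite{hll,tightness}.

\section{Bridging Markovity and Additivity}
\label{sec:bridge}

This section develops the tools for the first counterexample. The second one, in
Section~\ref{sec:binary}, can be read without them. All logarithms are natural.

Let the three distortion measures be Hamming, and set $D_0=0$, so that $Z=X$.
For $x,u,v\in\cX^k$, write $d$ for the unnormalized Hamming distance. For
$\alpha,\beta\in(0,1)$, define
\begin{equation}
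\kappa(x,u,v)=\beta^{d(x,u)}\alpha^{d(x,v)},\qquad
J_k=\min\bigl\{I(X;W)+I(U;V|W)-\E\log\kappa(X,U,V)\bigr\},
\label{eq:J}
\end{equation}
where the minimum is over laws with $X\sim p^{\otimes k}$. By \eqref{eq:zb} and
\eqref{eq:defect}, the minimum of $R_1+R_2-D_1\log\beta-D_2\log\alpha$ over the
points of $\cR_k$ with $D_0=0$ is $H(p)+J_k/k$. Consequently,
\begin{equation}
J_{mk}<mJ_k\ \text{ for some }m\quad\Longrightarrow\quad\cR_k\ne\cR.
\label{eq:implication}
\end{equation}
Two difficulties arise in using \eqref{eq:implication}:
\begin{enumerate}
\item we do not know the minimizers of $J_k$, so we need a property of a
minimizer that by itself guarantees an improvement;
\item we must verify that property for every $k$, which rules out a numerical
evaluation.
\end{enumerate}
Theorem~\ref{thm:bridge} removes the first difficulty. Lemma~\ref{lem:kkt} and
the estimates in Section~\ref{sec:hamming} remove the second.

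A \emph{component} of a minimizer is its conditional law $Q$ of $(X,U,V)$ given
a value of $W$ that has positive probability. We write $\xi$ and $\eta$ for the
$U$- and $V$-marginals of $Q$. A pair of real functions $(f,g)$ is
\emph{matched} if $\E_Q[f(U)|X]=\E_Q[g(V)|X]$. We call $Q$ \emph{symmetric} if
\begin{equation}
\Omega:=\E_Q\bigl[f(U)g'(V)-f'(U)g(V)\bigr]=0
\label{eq:omega}
\end{equation}
for any two matched pairs $(f,g)$ and $(f',g')$. Every law with $U-X-V$ is
symmetric, because both products in \eqref{eq:omega} then have mean
$\E[\E(f|X)\E(f'|X)]$. Symmetry is thus a weak form of Markovity.

\begin{theorem}[Additivity forces symmetry]
\label{thm:bridge}
If a minimizer of $J_k$ has a component that is not symmetric, then
$J_{mk}<mJ_k$ for some $m\ge2$.
\end{theorem}

We prove Theorem~\ref{thm:bridge} in Appendix~\ref{app:bridge}. The two matched
pairs combine into one complex pair whose correlation is not real. Tensor powers
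rotate this correlation until its real part is negative, and at that point the
product of minimizers is no longer a local minimum.

\begin{lemma}[Multipliers]
\label{lem:kkt}
Let $Q$ be a component with $Q_X(x)>0$ for all $x$. There is a function
$\theta:\cX^k\to(0,\infty)$ such that, whenever $\xi(u)\eta(v)>0$,
\[
r(u,v):=\frac{Q_{UV}(u,v)}{\xi(u)\eta(v)}=\max_x\theta(x)\kappa(x,u,v).
\]
Moreover, $Q(x,u,v)>0$ only if $x$ attains this maximum.
\end{lemma}

Appendix~\ref{app:kkt} contains the proof. The lemma converts an approximate
description of a component into exact information about its map from $(U,V)$
to $X$.

\section{Counterexamples}

\subsection{Counterexample 1: Hamming distortion}
\label{sec:hamming}

\begin{theorem}
\label{thm:hamming}
Suppose that at least two letters have probability greater than
$\pmin=\min_xp(x)$, and let $d_0,d_1,d_2$ be the Hamming distortion. Then
$\cR_k\ne\cR$ for every $k\ge1$. The two regions already differ at $D_0=0$.
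\end{theorem}

Fix $p$ and $k$. Let $q=|\cX|$, let $\cS$ be the set of letters of probability
$\pmin$, and let $\cB=\cX\setminus\cS$, so that $|\cB|\ge2$. Set
\[
\alpha_0=\frac{\pmin}{1-(q-1)\pmin}\in(0,1),\qquad
\sigma_0=1+(q-1)\alpha_0,\qquad\text{so that }\ \alpha_0/\sigma_0=\pmin .
\]
We let $\eps\downarrow0$ and use the parameters
\begin{equation}
\alpha=\alpha(\eps)\to\alpha_0,\qquad\beta=(1+\eps)\alpha^2,
\label{eq:slopes}
\end{equation}
where $\alpha(\eps)$ is chosen in Lemma~\ref{lem:test}. Constants in $O(\cdot)$
depend only on $p$ and $k$. The value $\alpha_0$ corresponds to the distortion
at which the letters of $\cS$ leave the reconstruction alphabet in ordinary
rate-distortion theory. The value $\beta=\alpha^2$ is the threshold at which the
first side decoder begins to make errors.

As in~\cite{liuhuang}, a potential takes the place of the constraint on the law
of $X$. Let
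\[
\omega(j)=1-\frac{\eps\alpha}{q(1-\alpha)}\one\{j\in\cS\},\qquad
\omega(x)=\prod_i\omega(x_i),
\]
and define
\begin{equation}
G(Q)=\E_Q\log\frac{Q_X(X)}{\omega(X)}+I_Q(U;V)-\E_Q\log\kappa(X,U,V).
\label{eq:G}
\end{equation}
The objective in \eqref{eq:J} is the average of $G$ over the conditional laws
given $W$, plus the constant $k(H(p)+\E_p\log\omega)$. The sum
$\sum_{x\in\cX}\omega(x)\alpha^{\one\{x\ne j\}}$ has the same value
$\sigma_\eps$ for all $j\in\cB$, and equals $\sigma_\eps-\eps\alpha/q$ for
$j\in\cS$. Note that $\sigma_\eps\to\sigma_0$.

\subsubsection*{The limiting problem}

For $h\in\cB$ and a nonnegative vector $t=(t_j)_{j\ne h}$ with sum $|t|$, put
\begin{equation}
\psi_h(t)=\sum_{j\ne h}t_j\Bigl(1-|t|-\frac{t_j}{\alpha_0}\Bigr)^+
-\frac1q\sum_{j\in\cS}t_j .
\label{eq:psi}
\end{equation}
Without the positive parts, this is a strictly concave quadratic with stationary
point
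\begin{equation}
t_j^*=\frac{\alpha_0}{2}
\Bigl(\frac{1+\alpha_0|\cS|/q}{\sigma_0}-\frac{\one\{j\in\cS\}}q\Bigr)>0,
\qquad\text{at which}\quad 1-|t^*|-\frac{t_j^*}{\alpha_0}\ge\frac12 .
\label{eq:tstar}
\end{equation}
The point $t^*$ is also the unique maximizer of $\psi_h$. Indeed, setting to
zero the coordinates of $t$ whose bracket is nonpositive does not decrease
$\psi_h$, the resulting point has the same value under $\psi_h$ and under the
quadratic, and $t^*$ has no zero coordinate. The maximum $\psi^*$ is positive
and does not depend on $h$. Write
\[
\gamma=\frac{\alpha_0\psi^*}{(1-\alpha_0)\sigma_0}.
\]

\begin{lemma}[Test law]
\label{lem:test}
One can choose $\alpha(\eps)\to\alpha_0$ and a single-letter law with $X\sim p$
whose conditional laws given $W$ all satisfy
$G\le-\log\sigma_\eps-\gamma\eps^2+o(\eps^2)$.
\end{lemma}

The construction is in Appendix~\ref{app:test}. It takes $W=h\in\cB$, with $X=U$
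when $U\ne h$ and $X=V$ when $U=h$. For $q=3$ and $h=0$, with rows indexed by
$u$ and columns by $v$, the map is
\[
\begin{pmatrix}0&1&2\\1&1&1\\2&2&2\end{pmatrix},
\]
and the fibers of $1$ and $2$ are nonrectangular.

The next lemma shows that no $k$-letter law does better to order $\eps^2$, and
that any law doing as well has the same shape. Let $\pi_i(\cdot|u)$ be the law
on $\cX$ given by
\[
\pi_i(j|u)\ \propto\ \sum_{v:\,v_i=j}\eta(v)\,\alpha^{d(u_{-i},v_{-i})},
\]
where $u_{-i}$ is $u$ with coordinate $i$ deleted.

\begin{lemma}[Stability]
\label{lem:stability}
Let $Q=Q_\eps$ be laws on $(\cX^k)^3$ with
\begin{equation}
G(Q)\le-k\log\sigma_\eps-k\gamma\eps^2+o(\eps^2).
\label{eq:near}
\end{equation}
Along a sequence $\eps\to0$, there is a fixed $h\in\cB^k$ such that
\begin{enumerate}[label=(\alph*)]
\item $Q(V\ne h)=O(\eps)$, $Q(X\ne U)\to0$, and
$Q_X(x)\to\alpha_0^{d(x,h)}/\sigma_0^k$ for all $x$;
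\item $(1-\alpha)\pi_i(j|u)/\eps\to t_j^*$ for all $i$, all $u$ and all
$j\ne h_i$.
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:stability} for the proof. Since $|\cB|\ge2$, the letters
other than $h_1$ include one from $\cB$ and one from $\cS$. By \eqref{eq:tstar}
they are used with different probabilities, and this difference destroys the
symmetry.

\begin{lemma}[Asymmetry]
\label{lem:asymmetry}
If the laws in Lemma~\ref{lem:stability} are components of minimizers of $J_k$,
then along the same sequence they have matched pairs with
\[
\Omega=-\frac{\pmin}{q}\,\eps+o(\eps).
\]
\end{lemma}

The calculation is carried out in Appendix~\ref{app:asymmetry}.

\begin{proof}[Proof of Theorem~\ref{thm:hamming}]
The product of $k$ copies of the test law is feasible in \eqref{eq:J}, and $G$
is additive on product laws. Hence every minimizer of $J_k$ has a component that
satisfies \eqref{eq:near}. By Lemma~\ref{lem:asymmetry}, this component is not
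symmetric for some $\eps>0$. Theorem~\ref{thm:bridge} and
\eqref{eq:implication} give $\cR_k\ne\cR$.
\end{proof}

\subsection{Counterexample 2: binary and arbitrary sources}
\label{sec:binary}

\begin{theorem}
\label{thm:binary}
Let $p$ be any source with $|\cX|\ge2$, and let $k\ge1$. There are distortion
measures $d_1,d_2,d_0$, with reconstruction alphabets of sizes $3,3,9$, for
which $\cR_k\ne\cR$.
\end{theorem}

Choose $\chi:\cX\to\mathbb R$ with $\E_p\chi=0$ and $\E_p\chi^2=1$. For a fair
coin, $\chi=\pm1$. Set
\[
s=\frac1{8\max|\chi|},\qquad n=4000k,\qquad\mu=\frac1{2n}.
\]
We fix a small $\eps\in(0,\mu/200]$ and then let $\delta\downarrow0$. Constants
in $O(\cdot)$ may now depend on $p$, $k$ and $\eps$.

Both side decoders have the alphabet $\{1,0,-\mu\}$, and the central decoder
outputs a pair $z=(z_1,z_2)$ of such values. With $\phi(u)=\one\{u=0\}$, define
\begin{equation}
\begin{gathered}
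a=su,\qquad b=2sv,\qquad F=1+\eps\phi(u),\qquad\tF=1-\eps\phi(v),\\
c=a\tF+bF,\qquad K(x,u,v)=1+\delta ab+\chi(x)c .
\end{gathered}
\label{eq:K}
\end{equation}
Then $|c|\le1$, and $K>0$ for small $\delta$. The distortion measures are
\begin{equation}
\begin{gathered}
d_1(x,u)=\tfrac\delta2(\chi(x)-su)^2,\qquad
d_2(x,v)=\tfrac\delta2(\chi(x)-2sv)^2,\\
d_0(x,z)=-\log K(x,z_1,z_2)-d_1(x,z_1)-d_2(x,z_2).
\end{gathered}
\label{eq:dist}
\end{equation}
Adding a constant to $d_0$ makes it nonnegative and changes nothing else. For a
fair coin, the choice $\delta=1$, $\eps=0$ would give the Markov kernel
$K=(1+\chi a)(1+\chi b)$. We work at the opposite extreme, where $U$ and $V$ are
almost independent.

For a law $Q$ of $(X,U,V,Z)$ on blocks of length $\ell$, let
\[
L(Q)=2D(Q_X\Vert p^{\otimes\ell})+I(X;U,V,Z)+I(U;V)
+\sum_{i=1}^\ell\E\bigl[d_0(X_i,Z_i)+d_1(X_i,U_i)+d_2(X_i,V_i)\bigr].
\]
The sum-rate bound in \eqref{eq:zb}, plus the three distortions, is the average
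of $L$ over the conditional laws given $W$.

\begin{lemma}[Bound for short blocks]
\label{lem:short}
Uniformly over all laws $Q$ on blocks of length $k$,
\[
L(Q)\ge-\tfrac52k(k-1)(s\eps\mu)^4\delta^2-O(\delta^3).
\]
\end{lemma}

\begin{lemma}[A law on long blocks]
\label{lem:long}
If $\eps$ is small enough, then for all small $\delta$ there is a law $Q$ on
blocks of length $n$ with $Q_X=p^{\otimes n}$ and
\[
L(Q)\le-\frac{n(n-1)}{1250}(s\eps\mu)^4\delta^2+O(\delta^4).
\]
\end{lemma}

The proofs are in Appendices~\ref{app:short} and~\ref{app:long}. The first lemma
limits the gain that any one pair of letters can contribute. The second obtains
a fixed fraction of that gain from every pair in a much longer block, by
correlating $U_i$ with the event $\{U_j=0\}$ and $V_j$ with the event
$\{V_i=0\}$ for $i<j$.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
By Lemma~\ref{lem:short}, every point of $\cR_k$ satisfies
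\[
R_1+R_2+D_0+D_1+D_2\ge-\tfrac52(k-1)(s\eps\mu)^4\delta^2-O(\delta^3).
\]
By Lemma~\ref{lem:long} with constant $W$, some point of $\cR_n\subseteq\cR$ has
\[
R_1+R_2+D_0+D_1+D_2\le-\tfrac{n-1}{1250}(s\eps\mu)^4\delta^2+O(\delta^4).
\]
Since $(n-1)/1250>\frac52(k-1)$, this point lies outside $\cR_k$ when $\delta$
is small.
\end{proof}

\section{Concluding Remarks}

The two counterexamples remove different restrictions. In the first, the source
and the distortion measures are fixed and standard, and only the operating point
changes with $k$. In the second, the source is arbitrary, but the distortion
measures are designed and depend on $k$. Both gains are small, and we have not
tried to optimize them.

Theorem~\ref{thm:hamming} excludes exactly those sources in which all letters,
except possibly one, have probability $\pmin$. Binary sources and uniform
sources are of this kind. In particular, we do not decide whether the
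Zhang--Berger region is tight for a fair coin under Hamming distortion.
Theorem~\ref{thm:binary} shows that a proof of tightness in that case would have
to use the distortion measure, and not only the size of the source alphabet.

\appendix

\section{Proof of Theorem~\ref{thm:bridge}}
\label{app:bridge}

\begin{proof}
Let $Q$ be the component at $W=w$, with matched pairs for which $\Omega\ne0$.
The two functions of a matched pair have the same mean. Subtracting it leaves
$\Omega$ unchanged, so we may assume that all four means vanish. Put
$\mathsf f=f+\mathrm if'$ and $\mathsf g=g+\mathrm ig'$. The number
$\zeta=\E[\overline{\mathsf f}\,\mathsf g]$ has imaginary part $\Omega\ne0$, so
$\operatorname{Re}\zeta^m<0$ for some $m\ge2$. Under $Q^{\otimes m}$,
\[
\operatorname{Re}\zeta^m
=\E\bigl[\operatorname{Re}\mathsf f^{\otimes m}\,
\operatorname{Re}\mathsf g^{\otimes m}\bigr]
+\E\bigl[\operatorname{Im}\mathsf f^{\otimes m}\,
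\operatorname{Im}\mathsf g^{\otimes m}\bigr].
\]
Either the real parts or the imaginary parts therefore give real functions
$\Phi(U^m)$ and $\Psi(V^m)$ with $\E[\Phi\Psi]<0$. They satisfy
$\E[\Phi|X^m]=\E[\Psi|X^m]$. Since $m\ge2$, both have conditional mean zero
given any one of the $m$ blocks.

For small $t$, let $Q_t=Q^{\otimes m}\,(1+t\Lambda)$ with $\Lambda=\Phi-\Psi$.
This law has the same $X^m$-marginal and the same single-block marginals as
$Q^{\otimes m}$. The term of order $t$ in $I_{Q_t}(U^m;V^m)$ is
$\E[\Lambda\sum_i\log r(U_i,V_i)]=0$. The coefficient of $t^2/2$ is
\[
\E\Lambda^2-\E\bigl[\E(\Lambda|U^m)^2\bigr]-\E\bigl[\E(\Lambda|V^m)^2\bigr]
=2\E[\Phi\Psi]-\E\bigl[\E(\Psi|U^m)^2\bigr]-\E\bigl[\E(\Phi|V^m)^2\bigr]<0.
\]
Take $m$ independent copies of the minimizer, and replace the conditional law at
$W^m=(w,\dots,w)$ by $Q_t$. The law of $(W^m,X^m)$ and the distortions are
unchanged, while $I(U^m;V^m|W^m)$ strictly decreases for small $t\ne0$. Hence
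$J_{mk}<mJ_k$.
\end{proof}

\section{Proof of Lemma~\ref{lem:kkt}}
\label{app:kkt}

\begin{proof}
A component minimizes $I(U;V)-\E\log\kappa$ among laws with the same
$X$-marginal, since otherwise replacing it would lower the objective in
\eqref{eq:J}. Let $Q(x,u',v')>0$ and $\xi(u)\eta(v)>0$, and move a small mass
from $(x,u',v')$ to $(x,u,v)$. The one-sided derivative of the objective is
\[
\log\frac{r(u,v)}{\kappa(x,u,v)}-\log\frac{r(u',v')}{\kappa(x,u',v')},
\]
which is $-\infty$ if $r(u,v)=0$. It must be nonnegative. Thus $r(u,v)>0$, and
for each $x$ the ratio $r(u,v)/\kappa(x,u,v)$ has a common value $\theta(x)$
where $Q(x,u,v)>0$ and is at least $\theta(x)$ elsewhere. Because $r(u,v)>0$,
equality holds for at least one $x$.
\end{proof}

\section{Proof of Lemma~\ref{lem:test}}
\label{app:test}

\begin{proof}
For $h\in\cB$, let $\eta(j)=\eps t_j^*/(1-\alpha)$ for $j\ne h$, and give the
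remaining mass to $h$. Put $A(x)=\alpha+(1-\alpha)\eta(x)$, so that
$A(h)=1-\eps|t^*|$ and $A(j)=\alpha+\eps t_j^*$. Define
\[
P_h(x)=\frac{\omega(x)A(x)}{\Sigma},\qquad
\Sigma=\sum_x\omega(x)A(x)
=\sigma_\eps-\frac{\eps^2\alpha}{q(1-\alpha)}\sum_{j\in\cS}t_j^* .
\]

We first match the source. For $x\in\cS$, the value $P_h(x)$ does not depend on
$x$ or $h$. It is continuous in $\alpha$, and as $\eps\to0$ it tends to
$\alpha/(1+(q-1)\alpha)$ uniformly near $\alpha_0$. This limit is strictly
increasing in $\alpha$ and equals $\pmin$ at $\alpha_0$. By the intermediate
value theorem, we can choose $\alpha(\eps)\to\alpha_0$ so that $P_h(x)=\pmin$ on
$\cS$. On $\cB$, the law $P_h$ takes one value $P'\to1/\sigma_0>\pmin$ at $h$
and another value $P''\to\pmin$ elsewhere. The weights
$P_W(h)=(p(h)-P'')/(P'-P'')$ are positive for small $\eps$. They sum to one
because $p$ and $P_h$ give the same mass to $\cB$, and they satisfy
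$\sum_hP_W(h)P_h=p$.

Now fix $h$. Let $x(u,v)=u$ for $u\ne h$ and $x(h,v)=v$. Give the point
$(x(u,v),u,v)$ the mass $\tilde\xi(u)\eta(v)\kappa(x,u,v)/A(x)$, with
$x=x(u,v)$, where
\[
\tilde\xi(h)=\frac{P_h(h)A(h)}{\eta(h)}\to\frac1{\sigma_0},\qquad
\tilde\xi(j)=P_h(j)-\frac{\tilde\xi(h)\beta\eta(j)}{A(j)}\to\pmin\quad(j\ne h).
\]
This defines a law $Q$ with $Q_X=P_h$. Row $j\ne h$ has mass $\tilde\xi(j)$, and
row $h$ has mass $\tilde\xi(h)(1+y)$, where
\[
y=\sum_{j\ne h}\eta(j)\Bigl(\frac\beta{A(j)}-\frac\alpha{A(h)}\Bigr)
=\frac{\eps^2\alpha}{1-\alpha}\sum_{j\ne h}t_j^*
\Bigl(1-|t^*|-\frac{t_j^*}\alpha\Bigr)+O(\eps^3).
\]
So $\tilde\xi$ has total mass $1-\tilde\xi(h)y$. The mutual information $I(U;V)$
is at most the divergence of $Q_{UV}$ from any product law. Using the product of
the normalized $\tilde\xi$ and $\eta$ in \eqref{eq:G}, we obtain
\[
G(Q)\le-\log\Sigma+\log\bigl(1-\tilde\xi(h)y\bigr)
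=-\log\sigma_\eps-\gamma\eps^2+o(\eps^2).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:stability}}
\label{app:stability}

\begin{proof}
Let $\eta$ be the $V$-marginal of $Q$, and define
\[
A(x)=\sum_v\eta(v)\alpha^{d(x,v)},\qquad
\eta_u(v)=\frac{\eta(v)\alpha^{d(u,v)}}{A(u)},\qquad
R(x;u,v)=\frac{\kappa(x,u,v)/A(x)}{\kappa(u,u,v)/A(u)},
\]
\[
M(u,v)=\max_xR(x;u,v)\ge1,\qquad\rho(u)=\sum_v\eta_u(v)M(u,v)\ge1 .
\]
Up to factors between $\alpha^k$ and $\alpha^{-k}$, the law $\eta_u$ equals
$\eta$, and $\pi_i(\cdot|u)$ equals the $i$th marginal of $\eta$.

\emph{Step 1: a bound on $R$.}
For $j\ne u_i$, let $u^{i\to j}$ be $u$ with its $i$th letter replaced by $j$.
With $\bar\pi=1-\pi_i(u_i|u)$, put
\[
e_i(u,j)=\frac{A(u^{i\to j})}{\alpha A(u)}-1
=\frac{\alpha+(1-\alpha)\pi_i(j|u)}{\alpha(1-(1-\alpha)\bar\pi)}-1 .
\]
Then
\begin{equation}
e_i(u,j)\ge(1-\alpha)\bar\pi,\qquad
e_i(u,j)=(1-\alpha)\bigl(\bar\pi+\pi_i(j|u)/\alpha\bigr)+O(\bar\pi^2).
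\label{eq:e}
\end{equation}
Let $x$ differ from $u$ exactly on the set $S$. For $i\in S$, the variable
$Y_i=\alpha^{\one\{V_i\ne x_i\}-\one\{V_i\ne u_i\}-1}$ is at least $1$, and its
mean under $\eta_u$ is $1+e_i(u,x_i)$. Hence
\[
\frac{A(x)}{\alpha^{|S|}A(u)}=\E_{\eta_u}\prod_{i\in S}Y_i
\ge1+\sum_{i\in S}e_i(u,x_i).
\]
Since $\beta=(1+\eps)\alpha^2$, it follows that
\begin{equation}
R(x;u,v)\le\frac{(1+\eps)^{|S|}\,\alpha^{|S|+d(x,v)-d(u,v)}}
{1+\sum_{i\in S}e_i(u,x_i)} .
\label{eq:R}
\end{equation}
The exponent of $\alpha$ is zero if $x_S=v_S$, and is at least one otherwise.
Say that coordinate $i$ is \emph{frozen at} a letter $j$ if
$\eta(V_i\ne j)\le C_0\eps$. For a sufficiently large constant $C_0$ and small
$\eps$, \eqref{eq:e} and \eqref{eq:R} give
\begin{equation}
R(x;u,v)\ge1-\eps\quad\Longrightarrow\quad
\text{for each $i\in S$, $x_i=v_i$ and $i$ is frozen at $u_i$.}
\label{eq:frozen}
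\end{equation}

\emph{Step 2: a bound on $\rho$.}
Let $I(u)$ be the set of coordinates $i$ that are frozen at $u_i$. For
$i\in I(u)$ we have $e_i(u,j)=O(\eps)$, so \eqref{eq:R} and \eqref{eq:frozen}
imply
\[
M(u,v)\le1+\sum_{i\in I(u):\,v_i\ne u_i}
\bigl[(\eps-e_i(u,v_i))^++O(\eps^2)\bigr].
\]
If $i$ is frozen at $h_i$, let $t^{i,u}_j=(1-\alpha)\pi_i(j|u)/\eps$ for
$j\ne h_i$. This vector is bounded and does not depend on $u_i$. For $i\in I(u)$
and $j\ne u_i$, we have $\eta_u(V_i=j)=\alpha\pi_i(j|u)(1+O(\eps))$. Averaging
over $v$ and using \eqref{eq:e},
\begin{equation}
\rho(u)\le1+\frac{\alpha\eps^2}{1-\alpha}\sum_{i\in I(u)}\sum_{j\ne u_i}
t^{i,u}_j\Bigl(1-|t^{i,u}|-\frac{t^{i,u}_j}{\alpha}\Bigr)^++O(\eps^3).
\label{eq:rho}
\end{equation}
In particular, $\rho=1+O(\eps^2)$.

\emph{Step 3: a dual bound.}
Put $T=A\rho$, $\Sigma=\sum_x\omega(x)T(x)$ and
$r_T(u,v)=\max_x\kappa(x,u,v)/T(x)$. For every $u$,
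\begin{equation}
\sum_v\eta(v)r_T(u,v)=\sum_v\eta_u(v)\max_x\frac{R(x;u,v)}{\rho(x)}
\le1+O(\eps^3).
\label{eq:rows}
\end{equation}
Indeed, if $x=u$ attains the maximum, then the maximum is at most
$M(u,v)/\rho(u)$. If not, some $x\ne u$ has $R(x;u,v)\ge1/\rho(u)\ge1-\eps$. By
\eqref{eq:frozen}, such $v$ have total $\eta_u$-mass $O(\eps)$, and for them the
maximum is at most $M(u,v)\le M(u,v)/\rho(u)+O(\eps^2)$.

Now \eqref{eq:G} can be written as
\begin{equation}
G(Q)=-\log\Sigma+D\Bigl(Q_X\Big\Vert\frac{\omega T}\Sigma\Bigr)
+\E\log\frac{r_T(U,V)T(X)}{\kappa(X,U,V)}
+\E\log\frac{Q_{UV}(U,V)}{\xi(U)\eta(V)r_T(U,V)} .
\label{eq:dual}
\end{equation}
The divergence is nonnegative, and the logarithm in the third term is
nonnegative pointwise. The last term is at least $-O(\eps^3)$, by Jensen's
inequality and \eqref{eq:rows}.

\emph{Step 4: single-letterization.}
We have
\[
\sum_x\omega(x)A(x)
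=\sigma_\eps^k\,\E_\eta\prod_i
\Bigl(1-\frac{\eps\alpha}{q\sigma_\eps}\one\{V_i\in\cS\}\Bigr)
\le\sigma_\eps^k\Bigl[1-(1+o(1))\frac{\eps\alpha_0}{q\sigma_0}
\sum_i\eta(V_i\in\cS)\Bigr].
\]
Let $\widetilde P$ be the joint law of $(X,V)$ proportional to
$\eta(v)\alpha^{d(x,v)}$. Its $X$-marginal is $A(x)/(1+(q-1)\alpha)^k$, which is
bounded away from zero. Under $\widetilde P$, the law of $V$ is $\eta$, and the
law of $V_i$ given $X_{-i}$ is $\pi_i(\cdot|X)$. If $i$ is frozen at $h_i$, then
\[
\widetilde P(X_i=h_i|X_{-i})=\frac1{\sigma_0}+o(1),\qquad
\eta(V_i=j)=\frac{\eps}{1-\alpha}\E_{\widetilde P}\,t_j^{i,X}\quad(j\ne h_i).
\]
Adding the bound on $\sum_x\omega A(\rho-1)$ that follows from \eqref{eq:rho},
we get
\[
\Sigma\le\sigma_\eps^k\Bigl[1+\sum_i\Gamma_i+o(\eps^2)\Bigr],
\]
where $\Gamma_i$ collects the terms of coordinate $i$. If $i$ is not frozen,
then $\Gamma_i\le0$. If $i$ is frozen at a letter of $\cS$, then again
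$\Gamma_i\le0$, because a negative term of order $\eps$ dominates. If $i$ is
frozen at $h_i\in\cB$, then
\[
\Gamma_i=\frac{\alpha_0\eps^2}{(1-\alpha_0)\sigma_0}\,
\E_{\widetilde P}\,\psi_{h_i}(t^{i,X})\le\gamma\eps^2 .
\]

\emph{Step 5: the equality case.}
Compare these bounds with \eqref{eq:near} and \eqref{eq:dual}. For small $\eps$,
every coordinate must be frozen at a letter $h_i\in\cB$, and we pass to a
sequence along which $h$ is constant. Moreover, $\psi_{h_i}(t^{i,u})\to\psi^*$
for all $i$ and $u$. The vectors $t^{i,u}$ are bounded and the maximizer is
unique, so (b) holds. We also have $Q(V\ne h)=O(\eps)$, and the second and third
terms of \eqref{eq:dual} tend to zero. The second term gives the limit of $Q_X$.

Finally, let $x\ne u$ and $v=h$. Either the exponent of $\alpha$ in \eqref{eq:R}
is positive, or $x_i=h_i\ne u_i$ for some $i$, in which case $\bar\pi\to1$ in
\eqref{eq:e}. In both cases,
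\begin{equation}
R(x;u,h)\le1-c_0\qquad(x\ne u)
\label{eq:margin}
\end{equation}
for a constant $c_0>0$. So on the event $\{V=h,\ X\ne U\}$, the logarithm in the
third term of \eqref{eq:dual} is bounded below by a positive constant. Hence
$Q(X\ne U)\to0$, which completes (a).
\end{proof}

\section{Proof of Lemma~\ref{lem:asymmetry}}
\label{app:asymmetry}

\begin{proof}
We keep the notation of Appendix~\ref{app:stability}. By part (a) of
Lemma~\ref{lem:stability}, $Q(u,u,h)$ is bounded away from zero for every $u$.
In particular, Lemma~\ref{lem:kkt} applies.

\emph{Step 1: the multipliers.}
Since $\sum_v\eta(v)r(u,v)=1$ and $r(u,v)\ge\theta(u)\alpha^{d(u,v)}$, we have
$\theta A\le1$. Therefore $r(u,v)\le\alpha^{d(u,v)}M(u,v)/A(u)$. At $v=h$ we
know that $r(u,h)=\theta(u)\alpha^{d(u,h)}$, and $M(u,h)=1$ by
\eqref{eq:margin}. Summing over $v$ gives
$1\le\rho(u)-\eta_u(h)(1-\theta(u)A(u))$. Thus
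\begin{equation}
\theta(x)=\frac{1+O(\eps^2)}{A(x)}=\alpha^{-d(x,h)}(1+O(\eps)).
\label{eq:theta}
\end{equation}
So $\theta(x)\kappa(x,u,v)/(\theta(u)\kappa(u,u,v))=R(x;u,v)(1+O(\eps^2))$. By
Lemma~\ref{lem:kkt} and \eqref{eq:frozen},
\begin{equation}
Q(x,u,v)>0\ \text{ and }\ x_i\ne u_i\quad\Longrightarrow\quad
u_i=h_i\ \text{ and }\ x_i=v_i .
\label{eq:labels}
\end{equation}

\emph{Step 2: two columns.}
Write $h=(h_1,\bar h)$ and $u=(u_1,\bar u)$. Choose $j\in\cB\setminus\{h_1\}$
and $l\in\cS$, and put $v=(j,\bar h)$ and $v'=(l,\bar h)$. By part (b) of
Lemma~\ref{lem:stability},
\[
\sum_{y\in\cX^{k-1}}\frac{\eta(j,y)}\eps\,\alpha^{d(\bar u,y)}
\longrightarrow\frac{t_j^*}{1-\alpha_0}\,\alpha_0^{d(\bar u,\bar h)}
\qquad\text{for all }\bar u .
\]
The matrix $(\alpha_0^{d(\bar u,y)})$ is a tensor power of a positive definite
matrix, so it is invertible. Hence $\eta(v)/\eps\to t_j^*/(1-\alpha_0)>0$. In
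the same way, $\eta(v')>0$.

Let $\Pi_ju=(j,\bar u)$ if $u_1=h_1$, and $\Pi_ju=u$ otherwise. By
\eqref{eq:labels}, the only possible values of $X$ given $(U,V)=(u,v)$ are $u$
and $\Pi_ju$. When these differ, \eqref{eq:e} and \eqref{eq:tstar} give
\[
R(\Pi_ju;u,v)=\frac{1+\eps}{1+e_1(u,j)}\ge1+\frac\eps2+o(\eps).
\]
So $X=\Pi_jU$ when $V=v$. Likewise, $X=\Pi_lU$ when $V=v'$. The corresponding
values of $r$ are given by Lemma~\ref{lem:kkt}.

\emph{Step 3: matched pairs.}
Let $N(u,x)=Q(X=x|U=u)$. By \eqref{eq:labels}, $X\ne U$ forces $V\ne h$, so
$N=I+O(\eps)$. Take $g=\one\{V=v\}/\eta(v)$ and $g'=\one\{V=v'\}/\eta(v')$. A
function $f$ is matched with $g$ exactly when
\[
\sum_u\xi(u)f(u)N(u,x)=Q(X=x|V=v)\qquad\text{for all }x.
\]
This system has a unique solution, and we define $f'$ from $g'$ in the same way.
Then
\[
\E[fg']=\sum_u\xi(u)f(u)r(u,v')
=\sum_u\xi(u)\,r(u,v)\,\bigl(N^{-1}r(\cdot,v')\bigr)(\Pi_ju).
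\]
Every point $x=\Pi_ju$ has $x_1\ne h_1$. At such points, \eqref{eq:theta} gives
\[
r(x,v')=\theta(x)\alpha^{d(x,v')}=\alpha^{\one\{x_1\ne l\}-1}(1+O(\eps)),
\]
which depends only on $x_1$ up to $O(\eps)$. By \eqref{eq:labels}, the kernel
$N$ never changes the first letter of such a point, and it moves the point with
probability $O(\eps)$. Therefore $(N-I)r(\cdot,v')=O(\eps^2)$ at these points.
As $N^{-1}=I-(N-I)+O(\eps^2)$ and $r$ is bounded, we may drop $N^{-1}$ at a cost
of $O(\eps^2)$. The same argument applies to $\E[f'g]$, so
\[
\Omega=\sum_u\xi(u)\bigl[r(u,v)\,r(\Pi_ju,v')-r(u,v')\,r(\Pi_lu,v)\bigr]
+O(\eps^2).
\]

The terms with $u_1\ne h_1$ cancel. For $u_1=h_1$, we have
$r(u,v)=\beta\alpha^{d(\bar u,\bar h)}\theta(j,\bar u)$ and
$r(\Pi_ju,v')=\alpha^{1+d(\bar u,\bar h)}\theta(j,\bar u)$. The bracket is thus
\[
\alpha\beta\,\alpha^{2d(\bar u,\bar h)}
\bigl[\theta(j,\bar u)^2-\theta(l,\bar u)^2\bigr].
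\]
By part (b) of Lemma~\ref{lem:stability} and \eqref{eq:tstar},
\[
\frac{A(j,\bar u)}{A(l,\bar u)}
=\frac{\alpha+(1-\alpha)\pi_1(j|u)}{\alpha+(1-\alpha)\pi_1(l|u)}
=1+\frac{\eps}{2q}+o(\eps).
\]
With \eqref{eq:theta}, the bracket equals $-\alpha_0\eps/q+o(\eps)$. Finally,
$Q(U_1=h_1)\to1/\sigma_0$ and $\alpha_0/\sigma_0=\pmin$.
\end{proof}

\section{Proof of Lemma~\ref{lem:short}}
\label{app:short}

\begin{proof}
\emph{Step 1: one letter.}
Let $\widehat K(x;u,v,z)=\exp(-d_0(x,z)-d_1(x,u)-d_2(x,v))$. It equals
$K(x,u,v)$ when $z=(u,v)$. Let $a',b',c'$ be the quantities in \eqref{eq:K}
evaluated at $z$, and put $\Delta=(a+b)-(a'+b')$. By \eqref{eq:dist},
\[
\widehat K=(1+\delta a'b'+\chi c')
\exp\bigl(\delta[\chi\Delta-\tfrac12(a^2+b^2-a'^2-b'^2)]\bigr).
\]
Expanding in $\delta$ gives
\begin{equation}
\E_p\widehat K
=1+\delta\bigl[ab-\tfrac12\Delta^2+(c'-a'-b')\Delta\bigr]+O(\delta^2),
\qquad\E_p[\chi\widehat K]=c'+O(\delta).
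\label{eq:oneletter}
\end{equation}
The nine values of $u+2v$ are at least $\mu$ apart, and
$|c-a-b|\le2\eps s\le\mu s/100$ at each of the nine pairs. So if $z\ne(u,v)$,
then
\begin{equation}
|\Delta|\ge\mu s,\qquad|c'-a'-b'|\le0.01|\Delta|,\qquad|c-c'|\le1.02|\Delta| .
\label{eq:gaps}
\end{equation}

\emph{Step 2: a dual bound.}
Let $(\tau_S)$ be bounded real numbers indexed by the nonempty sets
$S\subseteq\{1,\dots,k\}$, and write $\tau_i=\tau_{\{i\}}$. Put
\[
\vartheta(x)=1+\delta\sum_S\tau_S\prod_{i\in S}\chi(x_i),\qquad
\Theta(u,v,z)=\E_{p^{\otimes k}}\Bigl[\vartheta(X)
\prod_i\widehat K(X_i;u_i,v_i,z_i)\Bigr].
\]
For small $\delta$, the function $\vartheta$ is positive and
$\E_{p^{\otimes k}}[1/\vartheta]\le1+2\delta^2\sum_S\tau_S^2$. We have
\[
L(Q)=\E_Q\log\frac{Q_X(X)}{p^{\otimes k}(X)/\vartheta(X)}
+\E_Q\log\frac{Q(X,U,V,Z)}
{p^{\otimes k}(X)\vartheta(X)\xi(U)\eta(V)Q(Z|U,V)\prod_i\widehat K_i},
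\]
where $\widehat K_i=\widehat K(X_i;U_i,V_i,Z_i)$. Jensen's inequality and
$\log y\le y-1$ give
\begin{equation}
-L(Q)\le2\delta^2\sum_S\tau_S^2+\E_{\xi\times\eta}\max_z\Theta(U,V,z)-1 .
\label{eq:Ldual}
\end{equation}

Let $z^*=(u,v)$ and $\tau_*=\sum_{|S|\ge2}|\tau_S|$. For $z\ne z^*$,
\eqref{eq:oneletter} and \eqref{eq:gaps} yield
\[
\Theta(u,v,z)-\Theta(u,v,z^*)
\le\delta\sum_i\bigl[-0.49\Delta_i^2+1.02|\Delta_i|(|\tau_i|+\tau_*)\bigr]
+O(\delta^2).
\]
Some $|\Delta_i|$ is at least $\mu s$, so the error term is absorbed by changing
$0.49$ to $0.48$. Maximize over each $\Delta_i$, and use
$(y+y')^2\le1.2y^2+6y'^2$. With $C=4k2^k$, we obtain for all $z$
\[
\Theta(u,v,z)\le\Theta(u,v,z^*)
+\delta\Bigl[\frac23\sum_i\tau_i^2+C\sum_{|S|\ge2}\tau_S^2\Bigr].
\]

From here on, expectations are under $\xi\times\eta$. Define
\begin{equation}
m_S=\E\Bigl[\prod_{i\in S}c_i\prod_{i\notin S}(1+\delta a_ib_i)\Bigr],
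\label{eq:m}
\end{equation}
so that $\E\,\Theta(U,V,z^*)=m_\emptyset+\delta\sum_{S\ne\emptyset}\tau_Sm_S$.
Choose $\tau_i=-\frac23m_{\{i\}}$, and $\tau_S=-m_S/(4C)$ for $|S|\ge2$. For
small $\delta$, \eqref{eq:Ldual} becomes
\begin{equation}
-L(Q)\le m_\emptyset-1-\frac\delta3\sum_im_{\{i\}}^2
-\frac\delta{8C}\sum_{|S|\ge2}m_S^2 .
\label{eq:Lm}
\end{equation}

\emph{Step 3: expansion.}
Write $\bar a_i=\E a_i$ and $\bar b_i=\E b_i$, and put
$y^2=\sum_i(\bar a_i^2+\bar b_i^2)+\sum_{i<j}m_{\{i,j\}}^2$ with $y\ge0$. Then
\[
m_\emptyset-1=\delta\sum_i\bar a_i\bar b_i
+\delta^2\sum_{i<j}\E[a_ia_j]\,\E[b_ib_j]+O(\delta^3),\qquad
m_{\{i\}}=\bar a_i\E\tF_i+\bar b_i\E F_i+O(\delta).
\]
Since $F$ and $\tF$ are within $\eps$ of $1$,
\[
\bar a_i\bar b_i-\tfrac13(\bar a_i\E\tF_i+\bar b_i\E F_i)^2
\le-\tfrac17(\bar a_i^2+\bar b_i^2).
\]
Hence, for a constant $c_1>0$, \eqref{eq:Lm} gives
\begin{equation}
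-L(Q)\le-c_1\delta y^2+O(\delta^2y)
+\delta^2\sum_{i<j}\E[a_ia_j]\,\E[b_ib_j]+O(\delta^3).
\label{eq:Ly}
\end{equation}

It remains to bound each pair. We have $m_{\{i,j\}}=\E[c_ic_j]+O(\delta)$, and
\begin{equation}
\E[c_ic_j]=\E[a_ia_j]\,\E[\tF_i\tF_j]+\E[b_ib_j]\,\E[F_iF_j]
+\E[a_iF_j]\,\E[\tF_ib_j]+\E[F_ia_j]\,\E[b_i\tF_j].
\label{eq:pair}
\end{equation}
Because $a_i\ge-s\mu$, the positive and negative parts of $a_i$ both have mean
at most $s\mu+|\bar a_i|$. So $|\E[a_iF_j]|\le\eps s\mu+O(y)$. Likewise,
$|\E[\tF_ib_j]|\le2\eps s\mu+O(y)$, and both bounds hold with $i$ and $j$
exchanged. The sum of the first two terms of \eqref{eq:pair} is therefore at
most $4(s\eps\mu)^2+O(y+\delta)$ in absolute value. The product of two numbers
is at most a quarter of the square of their sum, and
$\E[\tF_i\tF_j]\,\E[F_iF_j]\ge(1-\eps)^2$. Thus
\[
\E[a_ia_j]\,\E[b_ib_j]\le5(s\eps\mu)^4+O(y+\delta).
\]
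Substitute this into \eqref{eq:Ly}, and note that
$-c_1\delta y^2+O(\delta^2y)\le O(\delta^3)$ for all $y\ge0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:long}}
\label{app:long}

\begin{proof}
Generate $U_1,\dots,U_n$ as follows. Up to and including the first occurrence of
the value $1$, each letter equals $1$ with probability $\mu/(1+\mu)$ and $-\mu$
otherwise. All later letters equal $0$. The $U_i$ are martingale differences, so
$\E\prod_{i\in S}U_i=0$ for every nonempty $S$. For $i<j$, we have
$\E[\phi(U_i)U_j]=0$ and
\[
\E[U_i\phi(U_j)]=-\E[U_i\one\{U_j\ne0\}]=\mu(1+\mu)^{-(j-1)}\ge\mu/2,
\]
where the last step uses $n\mu=1/2$.

Let $\nu$ be a law on $\{1,0,-\mu\}$ with mean zero and full support. Let
$\xi_0$ be the equal mixture of the law above and $\nu^{\otimes n}$, and let
$\eta_0$ be $\xi_0$ with the order of the coordinates reversed. Both laws have
full support, and all their moments $\E\prod_{i\in S}U_i$ and
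$\E\prod_{i\in S}V_i$ with $S\ne\emptyset$ vanish. For $i<j$,
\begin{equation}
\E[U_i\phi(U_j)]\ge\frac\mu4,\qquad\E[\phi(V_i)V_j]\ge\frac\mu4,\qquad
\E[\phi(U_i)U_j]=\E[V_i\phi(V_j)]=0 .
\label{eq:cross}
\end{equation}
For a small vector $t=(t_S)_{S\ne\emptyset}$, obtain the laws $\xi_t$ and
$\eta_t$ by adding to each of $\xi_0$ and $\eta_0$ the signed measure
\[
\nu^{\otimes n}(u)\sum_{S\ne\emptyset}t_S\prod_{i\in S}\frac{u_i}{\E_\nu U^2}.
\]
Under $\xi_t\times\eta_t$, we have
$\E\prod_{i\in S}U_i=\E\prod_{i\in S}V_i=t_S$.

Define $m_S$ by \eqref{eq:m}, now for blocks of length $n$ and under
$\xi_t\times\eta_t$. The map $(t,\eps,\delta)\mapsto(m_S)_{S\ne\emptyset}$ is
polynomial and vanishes at the origin. Its Jacobian in $t$ at the origin is
diagonal, with entries $s^{|S|}(1+2^{|S|})$. By the implicit function theorem,
there is a smooth solution $t(\eps,\delta)$ of
\[
m_S=0\quad\text{for all }S\ne\emptyset,\qquad t(0,0)=0 .
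\]
At $\delta=0$, the equation $m_{\{i\}}=0$ reads
$st_{\{i\}}(\E\tF_i+2\E F_i)=0$, so $t_{\{i\}}=0$. By \eqref{eq:pair}, the
equation $m_{\{i,j\}}=0$ then reads
\[
t_{\{i,j\}}\bigl(\E[\tF_i\tF_j]+4\E[F_iF_j]\bigr)
=2\eps^2\bigl(\E[U_i\phi(U_j)]\,\E[\phi(V_i)V_j]
+\E[\phi(U_i)U_j]\,\E[V_i\phi(V_j)]\bigr).
\]
Together with \eqref{eq:cross}, this shows that
$t_{\{i,j\}}(\eps,0)\ge(1-o(1))\eps^2\mu^2/40$ as $\eps\to0$. Fix $\eps$ small
enough. Then $t_{\{i,j\}}\ge\eps^2\mu^2/50$ for all $i<j$ and all small
$\delta$.

Finally, let $Z=(U,V)$ and
\[
Q(x,u,v)=\frac1{m_\emptyset}\,p^{\otimes n}(x)\,\xi_t(u)\,\eta_t(v)
\prod_iK(x_i,u_i,v_i).
\]
Its $X$-marginal is
$p^{\otimes n}(x)\sum_Sm_S\prod_{i\in S}\chi(x_i)/m_\emptyset
=p^{\otimes n}(x)$. Using $I(U;V)\le D(Q_{UV}\Vert\xi_t\times\eta_t)$, we get
\[
L(Q)\le\E_Q\log\frac{Q(X,U,V)}
{p^{\otimes n}(X)\xi_t(U)\eta_t(V)\prod_iK(X_i,U_i,V_i)}=-\log m_\emptyset .
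\]
The lemma follows from
\[
m_\emptyset=1+\sum_{S\ne\emptyset}(2s^2\delta)^{|S|}t_S^2
\ge1+4s^4\delta^2\binom n2\frac{\eps^4\mu^4}{2500}
=1+\frac{n(n-1)}{1250}(s\eps\mu)^4\delta^2 .\qedhere
\]
\end{proof}

\end{document}
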